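\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sExt}{\mathscr{E}\kern-1pt xt}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{On the projectivization formula for Chow groups}
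\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jiang's decomposition of the integral Chow groups of the projectivization of a sheaf of homological dimension $\le 1$. It covers both of his hypotheses and includes his formulas for the projections. We show that the decomposition map is split injective after every base change. A count of ranks on the fibers then shows that it is bijective.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sG$ be a coherent sheaf of rank $r$ on a pure-dimensional Cohen--Macaulay scheme $X$. Suppose that $\sG$ is locally the cokernel of an injective map of vector bundles, and put $\sK=\sExt^1(\sG,\sO_X)$. Over a point where the fiber of $\sK$ has dimension $e$, the fibers of $\PP(\sG)$ and $\PP(\sK)$ are $\PP^{r+e-1}$ and $\PP^{e-1}$. The ranks of their Chow groups thus differ by $r$, whatever the value of $e$.

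Jiang and Leung \cite{JL18} related $\PP(\sG)$ and $\PP(\sK)$ by a semiorthogonal decomposition, and Jiang \cite[Theorem 4.1]{J19} obtained the counterpart for Chow groups. The purpose of this paper is to give a simpler proof of the latter result.

\begin{theoremstar}[Jiang; see Theorem \ref{thm:main}]
Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $\PP(\sG)$ and $\PP(\sK)$ are non-singular and quasi-projective, and the locus where $\sG$ has rank $\ge r+e$ has codimension $\ge r+1$ for $e=1$, and $\ge r+2e$ for $e\ge2$;
\item[(B)] for each $e\ge1$, this locus is empty or of codimension $e(r+e)$.
\end{enumerate}
Then there are explicit, mutually inverse isomorphisms of integral Chow groups
\[
\bigoplus_{i=0}^{r-1}\CH_{k-(r-1)+i}(X)\oplus\CH_{k-r}(\PP(\sK))\ \simeq\ \CH_k(\PP(\sG)).
\]
\end{theoremstar}

The proof in \cite{J19} first develops the Chow theory of Cayley's trick and of standard flips. It then gives two separate arguments. Under (A) it moves cycles into general position and estimates error terms. Under (B) it computes the normal and excess bundles of every stratum and assembles the strata by induction.

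The present proof uses none of these ingredients. It has three steps, each carried out over an arbitrary $X$-scheme. Let $\Gamma^*$ and $\Gamma_*$ be the two maps induced by $\Gamma=\PP(\sG)\times_X\PP(\sK)$.
\begin{enumerate}
\item The summands are orthogonal, because a variety has no cycles of dimension larger than its own (Lemma \ref{lem:orth}).
\item The composite $\Gamma_*\Gamma^*$ vanishes away from the diagonal of $\PP(\sK)\times_X\PP(\sK)$, and its multiplicity along the diagonal is $(-1)^r$ (\S\ref{sec:diag}). The vanishing is the only point at which (A) and (B) are treated differently.
\item The decomposition map therefore has a left inverse. On a fiber it is a map $\ZZ^{r+e}\to\ZZ^{r+e}$, so it is bijective there. Surjectivity follows by excision (\S\ref{sec:count}).
\end{enumerate}
No global resolution of $\sG$ is needed, and no result of \cite{J19} is used.

\subsection*{Related work}
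The operators below and their relations are due to Jiang, as is the presentation of $\Gamma$ in Lemma \ref{lem:four}; see \cite[Lemmas 4.4 and 4.5]{J19}. Case (B) was extended to Quot schemes in characteristic zero in \cite{J20}. Zhao \cite{Z24} and Jiang--Li--Zhao \cite{JLZ25} interpret such decompositions, for smooth complex varieties, through Clifford algebras.

The method of confining a composite of correspondences to the diagonal and then computing one constant is familiar from Nakajima's work \cite{Nak}. Jiang and Zong \cite{JZ26} use a comparison away from the diagonal for flag correspondences, on derived categories and $K_0$. Our dimension count in case (A) is the usual one for small maps, cf.\ de Cataldo--Migliorini \cite{dCM}. For the passage from fibers to total spaces, cf.\ Vial \cite{Vial}. Lemma \ref{lem:proj}(3) follows the proof of \cite[Proposition 3.1(a)]{Ful}, and is an instance of the virtual pushforward property, see \cite{Qu}.

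\subsection*{Convention}
Like \cite{J19}, we work with the intersection theory of \cite{Ful}. Thus schemes are of finite type over a field $\kk$, varieties are integral, and non-singular means smooth over $\kk$. Chow groups have integer coefficients, and $\CH=\bigoplus_k\CH_k$. The scheme $\PP(\sM)=\operatorname{Proj}\operatorname{Sym}\sM$ parametrizes rank one quotients of $\sM$. The empty scheme satisfies every dimension condition. Pullbacks of sheaves and base changes of morphisms keep their names. For vector bundles, $c(\sA-\sB)$ means $c(\sA)/c(\sB)$.

\section{Preliminaries}

\subsection{Gysin maps}
A local complete intersection (lci) morphism $f\colon Y\to S$ of relative dimension $\nu\in\ZZ$ has a refined Gysin map
\[
f^!\colon\CH_k(T)\to\CH_{k+\nu}(Y\times_ST)
\]
for every $S$-scheme $T$. For $T=S$ this is the pullback $f^*$. We use the following standard properties.
\begin{enumerate}
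\item[(G1)] Gysin maps commute with projective pushforward, flat pullback, Chern classes, and each other.
\item[(G2)] One has $(fg)^!=g^!f^!$. For smooth $f$, the map $f^!$ is flat pullback. For a regular embedding, it is the map of \cite[\S6.2]{Ful}.
\item[(G3)] Let $Y'$ be open in a base change $Y\times_SS'$, and suppose that $f'\colon Y'\to S'$ is again lci of relative dimension $\nu$. Then, on $S'$-schemes, $f'^!$ is $f^!$ followed by restriction to the open part lying over $Y'$.
\end{enumerate}
See \cite[\S\S6.2--6.6]{Ful} for morphisms that factor globally as a regular embedding followed by a smooth map. This suffices whenever $\sG$ has a global resolution, for example if $X$ is quasi-projective.

Otherwise the pullbacks in the statement of the theorem are those of Kresch \cite[Theorem 2.1.12(xi) and \S5]{Kr}, which need no factorization and have the same properties. There $f^![V]$ is obtained by intersecting the normal cone stack of $Y\times_SV\to V$ with the zero section of the pullback of the normal bundle stack of $f$. In particular (G3) holds, since the normal bundle stack of $f'$ is pulled back from that of $f$.

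\subsection{Projectivizations of expected dimension}

\begin{lemma}\label{lem:proj}
Let $S$ be Cohen--Macaulay of pure dimension $n$, and let $\nu\in\ZZ$. Let $\sM$ be a coherent sheaf on $S$ that is locally the cokernel of a map of vector bundles $\sA\to\sB$ with $\rank\sB-\rank\sA=\nu+1$. Let $Y\subset\PP(\sM)$ be an open subscheme with $\dim Y\le n+\nu$.
\begin{enumerate}
\item $Y$ is Cohen--Macaulay of pure dimension $n+\nu$, and the projection $f\colon Y\to S$ is lci of relative dimension $\nu$.
\end{enumerate}
Suppose further that $Y=\PP(\sM)$. Put $h=c_1(\sO(1))$, and let $\alpha\in\CH(T)$ for an $S$-scheme $T$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If the presentation is global, then $f_*(h^i\cdot f^!\alpha)=c_{i-\nu}(\sA^\vee-\sB^\vee)\cap\alpha$ for all $i\ge0$.
\item In any case, $f_*(h^i\cdot f^!\alpha)=\delta_{i,\nu}\,\alpha$ for $0\le i\le\nu$.
\end{enumerate}
\end{lemma}

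\begin{proof}
(1) Work locally on $S$, and put $a=\rank\sA$. The projective bundle $q\colon\PP(\sB)\to S$ is Cohen--Macaulay of pure dimension $n+\nu+a$, and $\PP(\sM)$ is the zero scheme of a section of $\sA^\vee(1)$ on it. Along $Y$ these $a$ equations cut out a subscheme of codimension at least $a$. They therefore form a regular sequence, which gives (1).

(2) By (G2) and \cite[Example 6.3.4]{Ful}, the image of $f^!\alpha$ in $\CH(\PP(\sB)\times_ST)$ is
\[
c_a(\sA^\vee(1))\cap q^*\alpha=\sum_jc_j(\sA^\vee)\,h^{a-j}\cdot q^*\alpha.
\]
Multiply by $h^i$ and use $q_*(h^{a+\nu+l}\cdot q^*\alpha)=c_l(-\sB^\vee)\cap\alpha$ \cite[\S\S3.1--3.2]{Ful}.

(3) By linearity and (G1), we may take $T$ to be a variety and $\alpha=[T]$. The class in question lies in $\CH_{\dim T+\nu-i}(T)$, which is zero for $i<\nu$. For $i=\nu$ the class is a multiple of $[T]$. The multiple can be computed after shrinking $S$ and $T$, so it equals $1$ by (2).
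\end{proof}

\subsection{Degeneracy loci}\label{sec:deg}
From now on $X$ is Cohen--Macaulay of pure dimension $d$, and $\sG$ is a coherent sheaf of rank $r\ge0$ and homological dimension $\le1$. Locally there are vector bundles $\sE$ and $\sF$, with $\rank\sE-\rank\sF=r$, and exact sequences
\[
0\to\sF\xrightarrow{\ \sigma\ }\sE\to\sG\to0,\qquad
\sE^\vee\xrightarrow{\ \sigma^\vee}\sF^\vee\to\sK\to0,
\]
where $\sK=\sExt^1(\sG,\sO_X)$. Form the Cartesian square
\[
\begin{tikzcd}
\Gamma\ar{r}{r_+}\ar{d}[swap]{r_-} & P:=\PP(\sG)\ar{d}{\pi}\\
Q:=\PP(\sK)\ar{r}{\pi'} & X.
\end{tikzcd}
\]
Let $X_e$, respectively $X_{\ge e}$, be the locus of points $x$ where $\dim\sG(x)$ is equal to, respectively at least, $r+e$. Over $X_e$ the fibers of $P$ and $Q$ are $\PP^{r+e-1}$ and $\PP^{e-1}$, with $\PP^{-1}=\emptyset$. Each of (A) and (B) implies
\begin{equation}\label{eqn:dim}
\dim X_e\le d-r-2e+1\qquad\text{for all }e\ge1.
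\end{equation}
For (B), this is because $e(r+e)-(r+2e-1)=(e-1)(r+e-1)\ge0$. We assume \eqref{eqn:dim} in what follows.

\begin{lemma}\label{lem:four}
The schemes $P$, $Q$ and $\Gamma$ are Cohen--Macaulay of pure dimensions $d+r-1$, $d-r-1$ and $d-1$. Lemma \ref{lem:proj} applies to the four maps of the square, with the following data:
\[
\begin{array}{l|c|c|c}
\text{map}&\sM&\text{local presentation}&\nu\\ \hline
\pi\colon P\to X&\sG&\sF\to\sE&r-1\\
\pi'\colon Q\to X&\sK&\sE^\vee\to\sF^\vee&-r-1\\
r_-\colon\Gamma\to Q&\pi'^*\sG&\sF/\sO_Q(-1)\to\sE&r\\
r_+\colon\Gamma\to P&\pi^*\sK&\sE^\vee/\sO_P(-1)\to\sF^\vee&-r
\end{array}
\]
\end{lemma}

\begin{proof}
On $Q$, the dual of the surjection $\sF^\vee\to\sK\to\sO_Q(1)$ is a line subbundle $\sO_Q(-1)\subset\sF$ killed by $\sigma$. Likewise $\sigma^\vee$ kills $\sO_P(-1)\subset\sE^\vee$ on $P$. This gives the last two presentations.

Over $X_e$ with $e\ge1$, the fibers of $P$, $Q$ and $\Gamma$ have dimensions $r+e-1$, $e-1$ and $r+2e-2$. Over $X_0$ the fibers are $\PP^{r-1}$, $\emptyset$ and $\emptyset$. So \eqref{eqn:dim} bounds the three dimensions by the stated values. Now apply Lemma \ref{lem:proj}(1) to each row in turn.
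\end{proof}

\section{Main results}

For an $X$-scheme $T$, let $P_T$, $Q_T$ and $\Gamma_T$ denote the base changes. Put $\zeta=c_1(\sO_P(1))$ and define
\begin{align*}
\pi_i^*&=\zeta^i\cdot\pi^!\colon\CH_{k-(r-1)+i}(T)\to\CH_k(P_T),\qquad 0\le i\le r-1,\\
\Gamma^*&=r_{+*}\,r_-^!\colon\CH_{k-r}(Q_T)\to\CH_k(P_T),\\
\Gamma_*&=r_{-*}\,r_+^!\colon\CH_k(P_T)\to\CH_{k-r}(Q_T).
\end{align*}

For $r\ge1$ we also have the Segre operators $s_j(\alpha)=\pi_*(\zeta^{r-1+j}\cdot\pi^!\alpha)$, for $j\ge1-r$. By Lemma \ref{lem:proj}(3), $s_0=\Id$ and $s_j=0$ for $j<0$. As in \cite[\S3.2]{Ful}, the Chern classes of $\sG$ are defined by inverting the Segre series:
\begin{equation}\label{eqn:chern}
\Big(\sum_{j\ge0}(-1)^jc_j(\sG)\,z^j\Big)\Big(\sum_{j\ge0}s_j\,z^j\Big)=1.
\end{equation}
Whenever $\sG$ has a global resolution, Lemma \ref{lem:proj}(2) gives $c(\sG)=c(\sE)/c(\sF)$, which is the expression used in \cite{J19}. Finally, for $0\le i\le r-1$, set
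\[
\pi_{i*}(\beta)=\sum_{j=0}^{r-1-i}(-1)^jc_j(\sG)\cap\pi_*(\zeta^{r-1-i-j}\cdot\beta).
\]
By (G1), all these operators commute with pushforward along projective morphisms $T'\to T$ and with restriction to open subsets of $T$.

\begin{theorem}\label{thm:main}
Let $X$ and $\sG$ be as in \S\ref{sec:deg}. Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $P$ and $Q$ are non-singular and quasi-projective, $\codim X_{\ge1}\ge r+1$, and $\codim X_{\ge e}\ge r+2e$ for $e\ge2$;
\item[(B)] for each $e\ge1$, the locus $X_{\ge e}$ is empty or of codimension $e(r+e)$.
\end{enumerate}
Then for every $X$-scheme $T$ and every $k$, the map
\begin{gather*}
\Phi_T\colon\bigoplus_{i=0}^{r-1}\CH_{k-(r-1)+i}(T)\oplus\CH_{k-r}(Q_T)\longrightarrow\CH_k(P_T),\\
(\alpha_0,\dots,\alpha_{r-1},\gamma)\longmapsto\sum_{i=0}^{r-1}\pi_i^*\alpha_i+\Gamma^*\gamma,
\end{gather*}
is an isomorphism, with inverse $\Psi_T=(\pi_{0*},\dots,\pi_{r-1\,*},(-1)^r\Gamma_*)$.
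\end{theorem}

\begin{remark}
(i) The case $T=X$ is \cite[Theorem 4.1]{J19}. There the last inequality of (A) is printed for all $e\ge1$, next to the condition $\codim X_{\ge1}=r+1$. The intended range is $e\ge2$, and our statement covers either reading.

(ii) The proof uses less than is assumed. In (A), the smoothness and quasi-projectivity of $P$ play no role. In (B), it is enough that $\codim X_{\ge1}\ge r+1$ and $\codim X_{\ge e}\ge2r+3e-2$ for $e\ge2$.
\end{remark}

We begin with the relations that need only \eqref{eqn:dim}.

\begin{lemma}\label{lem:orth}
Over every $X$-scheme $T$, and for $0\le i,l\le r-1$,
\[
\pi_{i*}\,\pi_l^*=\delta_{i,l}\Id,\qquad\pi_{i*}\,\Gamma^*=0,\qquad\Gamma_*\,\pi_l^*=0.
\]
\end{lemma}

\begin{proof}
The operator $\pi_{i*}\pi_l^*=\sum_{j=0}^{r-1-i}(-1)^jc_j(\sG)\,s_{l-i-j}$ is the coefficient of $z^{l-i}$ in \eqref{eqn:chern}. This gives the first relation. Since $\pi r_+=\pi'r_-$, we have
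\[
\pi_*(\zeta^l\cdot\Gamma^*\gamma)=\pi'_*\,r_{-*}(\zeta^l\cdot r_-^!\gamma),\qquad
\Gamma_*\pi_l^*\alpha=r_{-*}(\zeta^l\cdot r_-^!\,\pi'^!\alpha).
\]
Both vanish by Lemma \ref{lem:proj}(3), because $r_-$ has relative dimension $r>l$. The other two relations follow.
\end{proof}

\subsection{Reduction to the diagonal}\label{sec:diag}
Let $W=(Q\times_XQ)\setminus\Delta_Q$, regarded as a $Q$-scheme through the first projection $w\colon W\to Q$.

Let $t\colon T\to Q$ be any morphism. It defines a section $\delta\colon T\to Q_T$, whose image is closed with complement $T\times_QW$. Also $T\times_Q\Gamma=P_T$, so $r_-^!$ maps $\CH_k(T)$ to $\CH_{k+r}(P_T)$. The base change $\delta\colon P_T\to\Gamma_T$ is a section of $r_+$. Hence (G1) gives
\begin{equation}\label{eqn:section}
\Gamma^*\delta_*\alpha=r_{+*}\,\delta_*\,r_-^!\alpha=r_-^!\alpha\qquad\text{for }\alpha\in\CH_k(T).
\end{equation}
The part of $\Gamma_*\Gamma^*\delta_*\alpha$ lying away from the section is therefore
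\[
\theta(\alpha):=\big(r_{-*}\,r_+^!\,r_-^!\alpha\big)\big|_{T\times_QW}\in\CH_k(T\times_QW).
\]
By (G1), $\theta$ commutes with flat pullbacks and Gysin maps along morphisms of $Q$-schemes.

\begin{lemma}\label{lem:off}
Under (A) or (B), $\theta([T])=0$ for every variety $T$ over $Q$.
\end{lemma}

\begin{proof}
The scheme $W$ lies over $X_{\ge2}$, and its fibers over $X_e$ have dimension $2e-2$.

\smallskip\noindent\emph{Under (A).}
For $e\ge2$ we have $\dim X_e\le d-r-2e$, so $\dim W\le d-r-2$. Hence the class $\theta([Q])\in\CH_{d-r-1}(W)$ is zero. As $Q$ is smooth, the graph $\tau\colon T\to T\times_\kk Q$ of $t$ is a regular embedding, and $[T]=\tau^!\,\mathrm{pr}_Q^*[Q]$. Both $\tau$ and the flat map $\mathrm{pr}_Q$ are morphisms of $Q$-schemes. Therefore
\[
\theta([T])=\tau^!\,\mathrm{pr}_Q^*\,\theta([Q])=0.
\]

\smallskip\noindent\emph{Under (B).}
Let $Z=P\times_XW$, and consider the commutative square
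\[
\begin{tikzcd}
Z\ar{r}{g}\ar{d}[swap]{\rho} & \Gamma\ar{d}{r_-}\\
W\ar{r}{w} & Q,
\end{tikzcd}
\qquad g(p,q_1,q_2)=(p,q_1),\qquad\rho(p,q_1,q_2)=(q_1,q_2).
\]
For $e\ge2$ we have $e(r+e)-(2r+3e-2)=(e-2)(r+e-1)\ge0$, so $\dim X_e\le d-2r-3e+2$. The fibers of $Z$ over $X_e$ have dimension $r+3e-3$. It follows that
\[
\dim W\le d-2r-2,\qquad\dim Z\le d-r-1.
\]
On $W$, the two tautological lines $\sL_1,\sL_2\subset\sF$ are distinct at every point. They thus span a subbundle of rank two, which is killed by $\sigma$. Lemma \ref{lem:proj}(1) now applies to each of the following rows in turn:
\[
\begin{array}{c|c|c|c}
\text{map}&\text{source}&\text{local presentation}&\nu\\ \hline
w&W\subset\PP_Q(\sK)&\sE^\vee\to\sF^\vee&-r-1\\
g&Z\subset\PP_\Gamma(\sK)&\sE^\vee/\sO_P(-1)\to\sF^\vee&-r\\
\rho&Z=\PP_W(\sG)&\sF/(\sL_1\oplus\sL_2)\to\sE&r+1
\end{array}
\]
So all three maps are lci. The map $g$ is the restriction to $Z$ of the base change $\Gamma\times_P\Gamma\to\Gamma$ of $r_+$, and it has the same relative dimension as $r_+$. By (G3) and then (G2),
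\[
\theta([T])=\rho_*\,g^!\,r_-^![T]=\rho_*\,\rho^!\,w^![T].
\]
This vanishes by Lemma \ref{lem:proj}(3), because $\rho$ has relative dimension $r+1>0$.
\end{proof}

\begin{proposition}\label{prop:key}
Under (A) or (B), $\Gamma_*\Gamma^*=(-1)^r\Id$ on $\CH(Q_T)$ for every $X$-scheme $T$.
\end{proposition}

\begin{proof}
A subvariety $V\subset Q_T$ is projective over $T$ and comes with a map to $Q$. Its class is the pushforward of $\delta_*[V]$ along $Q_V\to Q_T$. Replacing $T$ by $V$, it is thus enough to treat the class $\delta_*[T]$, where $T$ is a variety over $Q$.

By Lemma \ref{lem:off}, the class $\Gamma_*\Gamma^*\delta_*[T]$ vanishes on $Q_T\setminus\delta(T)$. It has the same dimension as $T$, so excision \cite[Proposition 1.8]{Ful} gives
\[
\Gamma_*\Gamma^*\delta_*[T]=m\,\delta_*[T]\qquad\text{for some }m\in\ZZ.
\]
Push this forward to $T$. Using \eqref{eqn:section} and $\pi'r_-=\pi r_+$, we get
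\[
m\,[T]=\pi_*\,(r_{+*}\,r_+^!)\,r_-^![T].
\]
To find $m$ we may shrink $X$ and $T$, and so assume that $\sG$ has a resolution with $\sE$ and $\sF$ trivial. By Lemma \ref{lem:proj}(2), the operator $r_{+*}r_+^!$ is then multiplication by $c_r(\sE-\sO_P(1)-\sF)=(-\zeta)^r$. The map $\pi\colon P_T\to T$ is the base change of $r_-$ along $T\to Q$. Hence Lemma \ref{lem:proj}(3), applied to $r_-$, gives
\[
m\,[T]=(-1)^r\,\pi_*(\zeta^r\cdot r_-^![T])=(-1)^r\,[T].\qedhere
\]
\end{proof}

\subsection{Counting ranks on fibers}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:orth} and Proposition \ref{prop:key} say that $\Psi_T\Phi_T=\Id$ for all $T$. Summing over $k$, it remains to show that
\[
\Phi_T\colon\CH(T)^{\oplus r}\oplus\CH(Q_T)\to\CH(P_T)
\]
is surjective. We use induction on $\dim T$, starting from the empty scheme. Every subvariety of $P_T$ lies over an irreducible component of $T$, and $\Phi$ commutes with pushforward along closed embeddings. So we may assume that $T$ is a variety. Let $\eta$ be its generic point, lying over $X_e$ say.

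For any $T$-scheme $Y$ we have $\varinjlim_U\CH(Y_U)=\CH(Y_\eta)$, where $U$ runs over the nonempty open subsets of $T$. Indeed, the subvarieties of $Y$ that dominate $T$ correspond to the subvarieties of $Y_\eta$, compatibly with divisors of rational functions, and all other subvarieties disappear in the limit. The maps $\Phi_U$ and $\Psi_U$ pass to the limit, and so we obtain a homomorphism
\[
\Phi_\eta\colon\ZZ^r\oplus\CH(\PP^{e-1}_{\kappa(\eta)})\longrightarrow\CH(\PP^{r+e-1}_{\kappa(\eta)})
\]
with a left inverse. Both sides are free abelian groups of rank $r+e$. Hence $\Phi_\eta$ is bijective.

Now let $\beta\in\CH(P_T)$. By taking closures of cycles, lift $\Phi_\eta^{-1}(\beta|_{P_\eta})$ to an element $\mu$ of $\CH(T)^{\oplus r}\oplus\CH(Q_T)$. Then $\beta-\Phi_T(\mu)$ vanishes on $P_U$ for some nonempty open $U\subset T$. By excision it is the pushforward of a class on $P_{T\setminus U}$. That class lies in the image of $\Phi_{T\setminus U}$ by induction. Therefore $\beta$ lies in the image of $\Phi_T$.
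\end{proof}

\end{document}
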